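# A Short Proof of the Corrected Deterministic Sum Capacity of a Multiple Access Channel Interfering with a Point to Point Link

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bühler and Wunder gave a formula for the sum capacity of a linear deterministic network in which a two user multiple access channel and a point to point link interfere with each other. Their theorem is false as stated: for the gains $(n_1,n_2,n_i)=(10,9,6)$ it gives 13 bits per channel use, and we exhibit a zero-error code carrying 14. We determine the correct sum capacity for all gains in their model. The proof is self-contained and rests on one elementary entropy inequality and one precoder. We also identify exactly the gains for which the original formula holds.

## I. Introduction

The linear deterministic model of Avestimehr, Diggavi and Tse [2] treats a wireless signal as a column of bits. Attenuation shifts the column downwards, and simultaneous signals add modulo 2. For the two user interference channel, this model approximates the Gaussian capacity to within a constant gap [3]. A first step towards a cellular uplink is to give one receiver a second user. The two users can then try to overlap at the foreign receiver while remaining separable at their own. Bühler and Wunder studied this network for weak interference in [4], and stated its sum capacity for arbitrary interference strength in [1, Theorem 1].

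**Contributions.** Our aim is a simple proof of the sum capacity. The statement of [1, Theorem 1] cannot be proved, because its outer bound is violated by the code in Table I. We prove a corrected statement of the same generality (Theorem 1). It yields the original statement wherever that is true (Section V).

The argument in [1] uses several choices of side information, three variants of an entropy lemma with a parity distinction, several code constructions, and the capacity results of [3] and [4]. Here the converse needs only that a sum of independent variables has at least the entropy of each summand, together with standard entropy bounds. The codes come from a single precoder, which repeats bits in reverse order. No earlier capacity result is used.

The precoder is due to Jafar and Vishwanath [6], who designed it for the symmetric $K$ user interference channel. The step that seems to be new is to give a truncated copy of it to both users of the multiple access channel, which meets the outer bound exactly.

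**Organization.** Section II fixes the model and recalls related results. Sections III and IV prove the converse and achievability. Section V compares the result with [1] and locates the error there. Section VI concludes.

**Notation.** Vectors and matrices are over $\mathbb F_2$, with addition $\oplus$. Rows, also called levels, are numbered from the top, and $A[i:j]$ consists of rows $i$ to $j$ of $A$. On columns of any length $r$, the down-shift is $S(x_1,\dots,x_r)=(0,x_1,\dots,x_{r-1})$. Note that shifting commutes with truncation to the top levels. Entropies are in bits, and $(x)^+=\max(x,0)$.

## II. System Model

Transmitters $Tx_1$ and $Tx_2$ send messages to $Rx_1$, and $Tx_3$ sends a message to $Rx_2$. The three messages are independent. As in [1], the direct links of $Tx_1$ and $Tx_3$ have gain $n_1\ge1$, the direct link of $Tx_2$ has gain $n_2\le n_1$, and all cross links have gain $n_i$. The gains are nonnegative integers. We abbreviate
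$$n=n_1,\qquad m=n_i,\qquad \Delta=n_1-n_2,\qquad q=\max(n,m).$$
Inputs and outputs lie in $\mathbb F_2^q$ and satisfy
$$
\begin{aligned}
Y_1&=S^{q-n}(X_1\oplus S^\Delta X_2)\oplus S^{q-m}X_3,\\
Y_2&=S^{q-m}(X_1\oplus X_2)\oplus S^{q-n}X_3.
\end{aligned}\tag{1}
$$
A larger $q$ would only add unused levels. The sum capacity $C_\Sigma$ is the supremum of $R_\Sigma=R_1+R_2+R_3$ over rate triples achievable with vanishing error probability.

The closest later work is that of Fritschek and Wunder [5] on two interfering multiple access channels. For weak interference they prove outer bounds in which each cell loses half of the interference strength, and our converse is of the same type. Their orthogonal codes for the linear deterministic model reach this bound only at isolated parameter values. They come within a constant of it in the lower triangular deterministic model, outside an outage set of channel gains. Gherekhloo et al. [9] study when treating interference as noise is optimal in the present network.

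## III. Outer Bounds on Sum Rate

For $m<n$, define
$$d=n-m,\qquad t=\min(m,d),\qquad 
\delta=\begin{cases}\Delta,&0<\Delta<t,\\ t,&\text{otherwise,}\end{cases}$$
$$k=\max\left(\tfrac t2,\ \delta,\ m-t\right).\tag{2}$$
The top $t$ levels of each output are free of interference, while the top $t$ levels of each input reach the foreign receiver.

**Proposition 1.** *Every achievable sum rate satisfies*
$$R_\Sigma\le\begin{cases}2n-t-k,&m<n,\\ \min(m,2n),&m\ge n.\end{cases}\tag{3}$$

*Proof.* For a code of block length $N$, regard the inputs and outputs as $q\times N$ matrices. The three inputs are independent. Put $U=X_1\oplus X_2$ and $V=X_1\oplus S^\Delta X_2$. By Fano's inequality, $NR_\Sigma\le J+o(N)$, where
$$J=I(X_1,X_2;Y_1)+I(X_3;Y_2).$$

**i) The case $m<n$.** Here $Y_1=V\oplus S^dX_3$ and $Y_2=X_3\oplus S^dU$, so
$$J=H(Y_1)+H(Y_2)-H(X_3[1:m])-H(U[1:m]).\tag{4}$$
The output $Y_2$ is determined by $U[1:m]$, $X_3[1:m]$ and the other $d$ rows of $X_3$. Together with $H(Y_1)\le nN$, this gives
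$$J\le(n+d)N=\big(2n-t-(m-t)\big)N.\tag{5}$$

Next, $t\le d$ implies $Y_1[1:t]=V[1:t]$ and $Y_2[1:t]=X_3[1:t]$. Each of the other $2(n-t)$ output rows has entropy at most $N$. Since $t\le m$, (4) gives
$$J\le2(n-t)N+H(V[1:t])-H(U[1:t]).$$
The last difference is zero if $\Delta=0$. Otherwise we bound it by Lemma 1 below, with $A=X_1[1:t]$ and $B=X_2[1:t]$. In both cases it is at most $N\min(t/2,\,t-\delta)$. Hence
$$J\le\big(2n-t-\max(t/2,\delta)\big)N.\tag{6}$$
Bounds (5) and (6) give the first line of (3).

**ii) The case $m\ge n$.** Here $Y_1=S^{m-n}V\oplus X_3$ and $Y_2=U\oplus S^{m-n}X_3$. Therefore
$$
\begin{aligned}
I(X_1,X_2;Y_1)&=H(Y_1)-H(X_3)\le H(S^{m-n}V)\le nN,\\
I(X_3;Y_2)&=H(Y_2)-H(U)\le H(S^{m-n}X_3)\le\min\big(nN,H(X_3)\big).
\end{aligned}
$$
Adding gives both $J\le2nN$ and $J\le H(Y_1)\le mN$. ∎

**Lemma 1.** *For independent random matrices $A,B\in\mathbb F_2^{t\times N}$,*
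$$H(A\oplus S^\Delta B)-H(A\oplus B)\le N\min\big(t/2,\ (t-\Delta)^+\big).$$

*Proof.* Let $g=H(A\oplus S^\Delta B)$ and $h=H(A\oplus B)$. By independence, $h\ge H(A\oplus B\mid B)=H(A)$, and likewise $h\ge H(B)$. Thus
$$g\le H(A)+H(S^\Delta B)\le h+\min\big(h,\ (t-\Delta)^+N\big).$$
This gives $g-h\le(t-\Delta)^+N$. It also gives $h\ge g/2$, so $g-h\le g/2\le tN/2$. ∎

## IV. Achievability

We attain (3) with zero-error linear codes. As in [7, Remark 3], interleave two channel uses, turning columns $x,x'$ into $(x_1,x_1',x_2,x_2',\dots)$. The result is one use of (1) with all gains doubled, and doubling the gains doubles the right side of (3). We may therefore assume that all gains are even, so that $m/2$ and $k$ are integers.

The following precoder is the reversed repetition of [6], which is also used in [7].

**Lemma 2.** *For integers $1\le s\le r$, define $P=P_{r,s}\in\mathbb F_2^{2r\times r}$ by*
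$$Pu=(u_1,\dots,u_r,\ u_{r-s},\dots,u_1,\ \underbrace{0,\dots,0}_{s}).$$
*Then $(u,v)\mapsto Pu\oplus S^sPv$ is a bijection from $\mathbb F_2^r\times\mathbb F_2^r$ to $\mathbb F_2^{2r}$.*

*Proof.* Let $y=Pu\oplus S^sPv$, and set $u_j=v_j=0$ for $j\le0$. Reading $y$ from both ends gives
$$
\begin{aligned}
y_j&=u_j\oplus v_{j-s},&&1\le j\le r,\\
y_{2r+1-j}&=v_j\oplus u_{j-s},&&1\le j\le r-s.
\end{aligned}
$$
By induction on $j$, these equations determine $u_j$ and $v_j$ for $j\le r-s$. The first equation then determines the rest of $u$. Finally, $v$ appears on levels $s+1,\dots,s+r$ of $y\oplus Pu$. The map is thus injective, hence bijective. ∎

**i) The case $m<n$.** As in [1] and [8], decoding reduces to a rank condition. Suppose that subspaces $\mathcal A,\mathcal B\subseteq\mathbb F_2^m$ satisfy
$$\mathcal A+S^\Delta\mathcal A+S^d\mathcal B=\mathbb F_2^m,\qquad 
\mathcal B+S^d\mathcal A=\mathbb F_2^m.\tag{7}$$
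We claim that the sum rate $2n-\dim\mathcal A-\dim\mathcal B$ is then achievable.

Let $X_1$ and $X_2$ each range over $\mathcal A\times\mathbb F_2^d$, and let $X_3$ range over $\mathcal B\times\mathbb F_2^d$. The interference at $Rx_1$ lies in $\mathcal I_1=\{0\}^d\times\mathcal B$, and that at $Rx_2$ lies in $\mathcal I_2=\{0\}^d\times\mathcal A$. Each output ranges over all of $\mathbb F_2^n$. Indeed, (7) covers its top $m$ levels, and the free bottom levels of $X_1$ or $X_3$ cover the rest.

Fix a basis of each input space. The images at $Rx_1$ of the basis vectors of $Tx_1$ and $Tx_2$ span $\mathbb F_2^n/\mathcal I_1$. Keep $n-\dim\mathcal B$ of these vectors whose images form a basis of this quotient. Likewise, keep $n-\dim\mathcal A$ basis vectors of $Tx_3$ whose images form a basis of $\mathbb F_2^n/\mathcal I_2$. Each transmitter sends one data bit along each vector it has kept, and $Rx_j$ decodes by reducing modulo $\mathcal I_j$. This proves the claim.

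It remains to satisfy (7) with $\dim\mathcal A+\dim\mathcal B=t+k$.

*a) Suppose $m\ge2d$.* Then $t=d$ and $t+k=m$. Let both $\mathcal A$ and $\mathcal B$ be the column space of $P_{m/2,d}$. It has dimension $m/2$, and Lemma 2 gives (7).

*b) Suppose $m<2d$.* Then $m\le2t$, so $k\le t\le2k$. There is a subspace $\mathcal A_0\subseteq\mathbb F_2^t$ of dimension $k$ that projects onto the top $k$ levels and satisfies
$$\mathcal A_0+S^\Delta\mathcal A_0=\mathbb F_2^t.\tag{8}$$
If $k=t$, take the whole space. If $k<t$, then $1\le\Delta=\delta\le k$, and by Lemma 2 we can take the column space of $P_{k,\Delta}[1:t]$.

Obtain $\mathcal A$ and $\mathcal B$ by appending $m-t$ zeros to the vectors of $\mathcal A_0$ and $\mathbb F_2^t$, respectively. Their dimensions are $k$ and $t$. Both $\mathcal A+S^\Delta\mathcal A$ and $\mathcal B$ project onto the top $t$ levels, the former by (8). This proves (7) if $t=m$. Otherwise $d=t$. Since $m-t\le k\le t$, both $\mathcal A$ and $\mathcal B$ project onto the top $m-t$ levels. Hence $S^d\mathcal A$ and $S^d\mathcal B$ each consist of all vectors supported on levels $t+1,\dots,m$, and (7) follows again.

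**ii) The case $m\ge n$.** Keep $Tx_2$ silent.

- If $m=n$, then $Tx_1$ alone sends $n$ bits.
- If $n<m\le2n$, then $Tx_1$ and $Tx_3$ each send $m/2$ bits through $P_{m/2,\,m-n}$. By Lemma 2, each receiver recovers both messages.
- If $m>2n$, then $Tx_1$ and $Tx_3$ each send $n$ bits on their top $n$ levels. Signal and interference arrive on disjoint levels.

Together with Proposition 1, this proves the main result.

**Theorem 1.** *For all gains, the sum capacity of (1) is*
$$
C_\Sigma=\begin{cases}2n-\max\left(m,\ \tfrac32t,\ t+\delta\right),&m<n,\\[2pt] \min(m,2n),&m\ge n,\end{cases}
$$
*where $t=\min(m,n-m)$, and $\delta=\Delta$ if $0<\Delta<t$ and $\delta=t$ otherwise. It is attained with zero error by linear coding over at most two channel uses.*

Table I shows the code for $(n_1,n_2,n_i)=(10,9,6)$, where $t=4$ and $k=2$. The channel is
$$Y_1=X_1\oplus SX_2\oplus S^4X_3,\qquad Y_2=S^4(X_1\oplus X_2)\oplus X_3.$$

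**Table I.** A code with $(R_1,R_2,R_3)=(4,2,8)$.

| Level | $X_1$ | $X_2$ | $X_3$ | $Y_1$ | $Y_2$ |
|---|---|---|---|---|---|
| 1 | $a_1$ | $b_1$ | $c_1$ | $a_1$ | $c_1$ |
| 2 | $a_2$ | $b_2$ | $c_2$ | $a_2\oplus b_1$ | $c_2$ |
| 3 | $a_1$ | $b_1$ | $c_3$ | $a_1\oplus b_2$ | $c_3$ |
| 4 | 0 | 0 | $c_4$ | $b_1$ | $c_4$ |
| 5 | 0 | 0 | 0 | $c_1$ | $a_1\oplus b_1$ |
| 6 | 0 | 0 | 0 | $c_2$ | $a_2\oplus b_2$ |
| 7 | 0 | 0 | $c_5$ | $c_3$ | $c_5\oplus a_1\oplus b_1$ |
| 8 | 0 | 0 | $c_6$ | $c_4$ | $c_6$ |
| 9 | $a_3$ | 0 | $c_7$ | $a_3$ | $c_7$ |
| 10 | $a_4$ | 0 | $c_8$ | $a_4$ | $c_8$ |

Receiver $Rx_1$ reads $a_1,b_1,a_3,a_4$ directly and then solves for $a_2,b_2$. Receiver $Rx_2$ obtains $c_5$ by adding levels 5 and 7, and reads its other bits directly. The sum rate is 14.

## V. Comparison with the Earlier Formula

Let $\alpha=m/n$, $\beta=n_2/n$, $\overline\alpha=\min(1-\beta/2,\,2/3)$ and $M=\max(n,m)+(n-m)^+$. With $l=\lfloor p/s\rfloor$ for $s>0$ and $l=0$ for $s=0$, set
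$$
\varphi_1(p,s)=\begin{cases}s+\frac{ls}2,&l\text{ even},\\ p-\frac{(l-1)s}2,&l\text{ odd},\end{cases}
\qquad
\varphi_2(p,s)=\begin{cases}p-\frac{ls}2,&l\text{ even},\\ \frac{(l+1)s}2,&l\text{ odd}.\end{cases}
$$
The sum capacity asserted in [1] is $F=\min\big(M,\,2\max(m,(n-m)^+)\big)$ for $\alpha\ge\beta$. For $\alpha<\beta$ it is
$$
F=\begin{cases}
n+n_2-2m+\varphi_1(m,\Delta),&\alpha\le\frac12,\\
2m+\varphi_2(n_2-m,\Delta),&\frac12<\alpha<\overline\alpha,\\
2m+\varphi_2(2n-3m,\Delta),&\overline\alpha\le\alpha<\frac23,\\
\min(2n,M),&\alpha\ge\frac23.
\end{cases}\tag{9}
$$
For the gains of Table I, $\alpha=0.6$, $\beta=0.9$ and $\overline\alpha=0.55$. So $F=12+\varphi_2(2,1)=13$, and Table I alone disproves [1, Theorem 1]. The general comparison is as follows.

**Proposition 2.** *Let $\Delta\ge1$ and $m\le2n$. If $\alpha\ge\min(\beta,2/3)$, then $C_\Sigma=F$. Otherwise put $L=\big(\min(t-\Delta,\,2t-m)\big)^+$. Then*
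$$C_\Sigma-F=\min(L,t/2)-\varphi_2(L,\Delta)\ge0,\tag{10}$$
*and $C_\Sigma=F$ if and only if $L\le\Delta$, or $L$ equals $t-\Delta$ and is an odd multiple of $\Delta$.*

*Proof.* Both quantities equal $m$ for $1\le\alpha\le2$, and both equal $2n-m$ for $2/3\le\alpha<1$. If $\beta\le\alpha<2/3$, then $\Delta\ge d\ge t$ and $m\le 2t$, so both equal $2(n-t)$.

Now let $\alpha<\min(\beta,2/3)$. Since $m\le2t$, Theorem 1 reads
$$C_\Sigma=2(n-t)+\min(L,t/2).$$
We check that $F=2(n-t)+\varphi_2(L,\Delta)$. For $\alpha\le1/2$ we have $t=m$, and the definitions give $\varphi_1(m,\Delta)=\Delta+\varphi_2((m-\Delta)^+,\Delta)$. For $\alpha>1/2$ we have $n-t=m$, $n_2-m=t-\Delta>0$ and $2n-3m=2t-m>0$. Moreover, $\alpha<\overline\alpha$ is then equivalent to $t-\Delta<2t-m$. This proves the identity in (10).

If $L\le\Delta$, then $\varphi_2(L,\Delta)=L\le t/2$, so the difference is zero. If $L>\Delta$, write $L=l\Delta+r$ with $0\le r<\Delta$. Then $2\varphi_2(L,\Delta)$ equals $L+r$ for even $l$ and $L+\Delta-r$ for odd $l$. Hence
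$$\varphi_2(L,\Delta)\le\frac{L+\Delta}2\le\min(L,t/2).$$
The first inequality is an equality exactly when $L$ is an odd multiple of $\Delta$. The second is an equality exactly when $L=t-\Delta$. ∎

The gap is unbounded. For $(n,m,\Delta)=(10j,6j,1)$ with $j\ge1$, we get $C_\Sigma=14j$ and $F=13j$. A gap also occurs in the weak interference range $2n_i\le n_2$, for which [1] quotes the formula from [4]. For $(n_1,n_2,n_i)=(7,6,3)$ we get $C_\Sigma=9.5$ and $F=9$.

The cases excluded from Proposition 2 contain two minor slips in the other direction. For $m>2n$, the formula gives $m$ instead of $2n$, although the bound $2n$ does appear in the proof in [1]. For $\Delta=0$ and $m\le2n$, the formula is correct except in the third line of (9), where the convention $l=0$ gives $2n-m$ instead of $2m$.

The substantive error is in the converse, which relies on [1, Lemma 1]. For independent random columns $A\in\mathbb F_2^p$ and $B\in\mathbb F_2^{p+\Delta}$, that lemma asserts
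$$H(A\oplus B[1:p])-H(A\oplus B[\Delta+1:p+\Delta])\le\varphi_2(p,\Delta).$$
Take $p=4$, $\Delta=2$, independent fair bits $a,b,z_1,z_2$, and
$$A=(a,0,0,a),\qquad B=(z_1,z_2,b,0,0,b).$$
The left side is $4-1=3$, while $\varphi_2(4,2)=2$. The proof of the lemma equates the entropy of some blocks of $A$ and $B$, conditioned on other blocks, with their unconditional entropy. This requires independence between levels of the same signal, which fails for codes across levels.

## VI. Conclusions

The sum capacity of the network of [1] is the piecewise linear expression in Theorem 1. The oscillation of the earlier formula with the parity of $l$ is not a feature of the channel. When $0<\Delta\le t/2$, reversed repetition lets the two users fill $t$ dimensions at their own receiver while occupying only $t/2$ at the other, and Lemma 1 shows that no code gains more.

Our results concern only the deterministic model. It would be natural to transfer the codes to the Gaussian channel by the method of [6], and to re-examine the capacity region of [4] with coding across levels.
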